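\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\def\la{\lambda}
\def\om{\omega}
\def\Om{\Omega}
\def\ot{\otimes}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\kk{\Bbbk}
\def\U{\mathbf U}
\def\Ugl{\mathbf U(\mathfrak{gl}_n)}
\def\sH{\mathcal H}
\def\sS{\mathcal S}
\def\sT{\mathcal T}
\def\sO{\mathcal O}
\def\sF{\mathcal F}
\def\sR{\mathcal R}
\def\sC{\mathcal C}
\def\fM{\mathfrak M}
\def\fS{\mathfrak S}
\def\bs{\mathbf s}
\def\bj{\mathbf j}
\def\bb{\mathbf b}
\def\be{\mathbf e}
\def\bfm{\mathbf m}
\def\sk{\mathsf k}
\def\sx{\mathsf x}
\def\End{\operatorname{End}}
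\def\Hom{\operatorname{Hom}}

\begin{document}

\title{The BLM realisation of $\U^\imath(n)$ in every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du and Wu realised the $i$-quantum group $\U^\imath(n)$ inside the direct product of the $q$-Schur algebras of type $C$, with a basis labelled by matrices and explicit multiplication formulas. We extend their theorem from the Hecke algebras of type $C$ to the Ariki--Koike algebras of every level $\ell$, with arbitrary cyclotomic parameters. An algebra $\U_\chi(n)$, given by generators and relations, is embedded into the direct product of the slim cyclotomic $q$-Schur algebras. Its image has a basis labelled by $n\times\ell n$ matrices, on which the generators act by closed formulas. Level one is the realisation of Beilinson, Lusztig and MacPherson. Level two contains that of Du and Wu, with the same basis and the same formulas. We then prove the basis theorem for the cyclotomic $q$-Schur algebras of Dipper, James and Mathas, and obtain free integral forms which map onto these Schur algebras after any base change.
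\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Beilinson, Lusztig and MacPherson (BLM) \cite{BLM} rebuilt $\Ugl$ from the $q$-Schur algebras. They found a basis of ``long'' elements $A(\bj)$, labelled by matrices, on which the generators act by closed formulas. Starting from the ``short'' multiplication formulas of \cite{BKLW} and the Schur duality of \cite{BW}, Du and Wu did the same for the $i$-quantum groups $\U^\jmath(n)$ in \cite{DW1} and $\U^\imath(n)$ in \cite[Thm.~7.3]{DW2}. As a consequence they obtained hyperalgebras mapping onto the integral $q$-Schur algebras of types $B$ and $C$.

The Hecke algebras behind \cite{BLM} and \cite{DW2} are the Ariki--Koike algebras \cite{AK} of levels one and two. One may therefore ask whether the two theorems are the first cases of a theorem valid in every level. We show that they are. For every cyclotomic polynomial $\chi$, of any degree $\ell$, we prove the following.
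\begin{itemize}
\item[(a)] The algebra $\U_\chi(n)$ of Definition \ref{defU} embeds into the direct product of the slim cyclotomic $q$-Schur algebras $\sS_\chi(n,r)$. It has a basis $\{A(\bj)\}$, where $A$ is an $n\times\ell n$ matrix, with explicit multiplication formulas by generators (Theorem \ref{main}). For $\chi=(x-v)(x+v^{-1})$ the algebra is $\U^\imath(n)$, and the basis and formulas are those of \cite{DW2} (Corollary \ref{leveltwo}).
\item[(b)] For the cyclotomic $q$-Schur algebras of Dipper--James--Mathas \cite{DJM}, with any number of rows in each component, the long elements again form a basis of a subalgebra of the direct product. This subalgebra is an explicit subquotient of $\U_\chi(n)$ (Theorem \ref{DJMmain}).
\item[(c)] All these algebras have free integral forms, with explicit bases, which map onto the integral Schur algebras (Theorem \ref{hyper}).
\end{itemize}
The roots of $\chi$ may be repeated or zero. In (b) we do not obtain a presentation by generators and relations beyond the case covered by (a).

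The BLM construction has been extended in other directions: to affine type $A$ \cite{DuF}, to unequal parameters in level two \cite{LL,LSY}, and to affine type $C$ (see \cite{LY} and its references). In higher level, Deng, Du and Yang \cite{DDY} observed that the $q$-Schur algebra of type $C$ is a slim cyclotomic $q$-Schur algebra. They constructed a basis of $\sS_\chi(n,r)$ labelled by matrices, which in level two differs from the double coset basis, and an epimorphism from the quantum loop algebra. Wada \cite{W1,W2} realised cyclotomic $q$-Schur algebras as quotients of deformed current algebras and of shifted quantum affine algebras, and Shen, Song and Wang \cite{SSW} gave diagrammatic bases and presentations. These results do not provide a BLM basis. Our algebra $\U_\chi(n)$ is a truncation of the $q$-Yangian (cf.\ \cite{MRS,FT}). The choice is suggested by the higher level Schur--Weyl duality of Brundan and Kleshchev \cite{BK} in the degenerate case.

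For $\ell\geq3$ there is no Coxeter group, so the double coset basis and the flag varieties used in \cite{BKLW,DW2} are not available. We replace them by an explicit action of the Ariki--Koike algebra on an ordinary tensor space. It is obtained by adding a shift operator to the action of Sakamoto and Shoji \cite{SS}, and the shift turns the tensor space into the sum of the permutation modules for all parameters. The regular representation of the Schur algebras then becomes the algebra of $n\times\ell n$ quantum matrices. On it the generators act by $v$-difference operators, in the spirit of \cite{DZ}.

The sections are arranged as follows. The algebra $\U_\chi(n)$ is introduced in \S2 and the tensor modules in \S3. In \S4 we construct the standard basis of $\sS_\chi(n,r)$ and the homomorphism from $\U_\chi(n)$. Short and long multiplication formulas occupy \S5 and \S6. A triangular relation is proved in \S7 and gives the realisation in \S8. The last section treats the algebras of \cite{DJM} and the integral forms.

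\smallskip
\noindent{\bf Notation.} Let $\kk$ be a field containing $\Q(v)$. Put $\xi=v-v^{-1}$, $[a]=(v^a-v^{-a})/\xi$, $[a]!=[1]\cdots[a]$ and $[\la]!=\prod_i[\la_i]!$. The symbol $\delta_{i>j}$ is $1$ if $i>j$ and $0$ otherwise. Unit vectors and matrix units are written $\be_i$ and $E_{ip}$, and $\Lambda(n,r)$ is the set of $\la\in\N^n$ with sum $r$.

Fix $n,\ell\geq1$ and put $N=\ell n$. Fix $\chi\in\kk[x]$ together with a factorisation of one of the forms
\[
\text{(L)}\quad\chi=(x-u_1)\cdots(x-u_\ell),\qquad
\text{(Q)}\quad\chi=(x-u_1)\cdots(x-u_{\ell-2})(x^2-\alpha x-\beta).
\]
Case (L) covers every monic polynomial once $\kk$ is enlarged. Case (Q) gives a second basis, the one which specialises to that of \cite{DW2}. Let $\sR$ be any subring of $\kk$ containing $v^{\pm1}$ and the parameters in the chosen factorisation.

\section{The algebra $\U_\chi(n)$}
Let $V$ have basis $\om_1,\dots,\om_n$, and define
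\begin{equation}\label{R}
R(\om_i\ot\om_j)=v^{\delta_{ij}}\om_j\ot\om_i+\xi\,\delta_{i>j}\,\om_i\ot\om_j .
\end{equation}
This operator satisfies the braid relation and $R-R^{-1}=\xi$. It commutes with $\Ugl$ for the comultiplication of \cite{DW2},
\[
E_h\mapsto1\ot E_h+E_h\ot K_hK_{h+1}^{-1},\quad F_h\mapsto F_h\ot1+K_h^{-1}K_{h+1}\ot F_h,\quad K_i\mapsto K_i\ot K_i .
\]
For an $n\times n$ matrix $Y$ over an algebra, write $Y_1=Y\ot1$ and $Y_2=1\ot Y$.

\begin{defi}\label{defU}
The $\kk$-algebra $\U=\U_\chi(n)$ is generated by the entries of a lower triangular matrix $L^+$, an upper triangular matrix $L^-$ and matrices $t^{(1)},\dots,t^{(\ell-1)}$, all of size $n\times n$. Put $t^{(0)}=\chi(0)L^+$, $t^{(\ell)}=L^-$ and $t(z)=\sum_{a=0}^\ell t^{(a)}z^a$. The relations are
\begin{itemize}
\item[(U1)] $L^+_{ii}L^-_{ii}=L^-_{ii}L^+_{ii}=1$;
\item[(U2)] $R^{\pm1}L_2^\pm Y_1=Y_2L_1^\pm R^{\pm1}$ for $Y=L^+,L^-,t^{(1)},\dots,t^{(\ell-1)}$;
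\item[(U3)] $(zR-wR^{-1})\,t_2(w)t_1(z)=t_2(z)t_1(w)\,(zR-wR^{-1})$.
\end{itemize}
\end{defi}

Let $\U_0$ be the subalgebra generated by the entries of $L^\pm$. The relations (U1), (U2) among these entries form the $R$-matrix presentation of $\Ugl$ \cite{FRT,DiF}. Hence there is an epimorphism $\Ugl\to\U_0$. It sends $K_i,E_h,F_h$ to the elements $d_i,e_h,f_h$ defined by
\[
L^+_{ii}=d_i,\qquad L^+_{h+1,h}=\xi\,d_{h+1}e_h,\qquad L^-_{h,h+1}=-\xi\,f_hd_{h+1}^{-1}.
\]

There is a unique linear map $\psi\mapsto G(\psi)=(g_{ij}(\psi))$ from $\kk[x]$ to matrices over $\U$ which kills the multiples of $\chi$ and satisfies
\begin{equation}\label{G}
L^+=L^-+\xi\,G(1),\qquad t(z)=\chi(z)L^--\xi\,G\Big(x\,\frac{\chi(z)-\chi(x)}{z-x}\Big).
\end{equation}
Indeed, in the last argument of $G$, the coefficient of $z^a$ for $0<a<\ell$ is a monic multiple of $x$ of degree $\ell-a$, and the coefficient of $z^0$ is $\chi(x)-\chi(0)$. Put $g_a=g_{nn}(x^a)$.

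For matrices $Y,Z$, the coefficient of $\om_k\ot\om_i$ in $(RZ_2Y_1-Y_2Z_1R)(\om_j\ot\om_l)$ is
\begin{equation}\label{entry}
v^{\delta_{ik}}Z_{kl}Y_{ij}-v^{\delta_{jl}}Y_{ij}Z_{kl}+\xi\,\delta_{k>i}Z_{il}Y_{kj}-\xi\,\delta_{j>l}Y_{il}Z_{kj}.
\end{equation}

\begin{lemm}\label{gen}
The algebra $\U$ is generated by $d_i^{\pm1}$, $e_h$, $f_h$ and $g_1,\dots,g_{\ell-1}$.
\end{lemm}
\begin{proof}
The subalgebra they generate contains $\U_0$ and, by \eqref{G}, all $t^{(a)}_{nn}$. By (U2), the expression \eqref{entry} vanishes for $(Z,Y)=(L^+,t^{(a)})$ and for $(Z,Y)=(t^{(a)},L^-)$. The first case, with $i=j=k=n>l$, gives $t^{(a)}_{nl}$. The second, with $j=k=n>i$, then gives $t^{(a)}_{il}$.
\end{proof}

A \emph{shape} is a sequence of integers $\bs=(s_1,\dots,s_n)$ with $0\leq s_1\leq\dots\leq s_n<\ell$. In case (Q) we allow only $\bs=\mathbf0$. Put $\varphi_s=(x-u_1)\cdots(x-u_s)$, and let $J_\bs$ be the left ideal of $\U$ generated by all $g_{ij}(\psi)$ with $\psi$ divisible by $\chi/\varphi_{s_i}$. Thus $J_{\mathbf0}=0$. Nonzero shapes are needed only for \S9.

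Give $t^{(a)}_{ij}$, for $0<a<\ell$, the degree $\ell-a$. Let $\U_{\leq m}$ be the left $\U_0$-module generated by the monomials of degree at most $m$ in these elements. Note that $g_{ij}(x^a)\in\U_{\leq a}$. Let $\nu_m$ be the number of commutative monomials of degree at most $m$ in the symbols $t^{(a)}_{ij}$ with $s_i<a<\ell$.

\begin{lemm}\label{span}
The $\U_{\leq m}$ form an algebra filtration. For any total order on the $t^{(a)}_{ij}$ $(0<a<\ell)$, the ordered monomials of degree at most $m$ generate $\U_{\leq m}$ over $\U_0$. The image of $\U_{\leq m}$ in $\U/J_\bs$ is generated over $\U_0$ by $\nu_m$ elements.
\end{lemm}
\begin{proof}
By (U2) we have $t^{(a)}_{ij}\U_0\subseteq\sum_{k,l}\U_0t^{(a)}_{kl}$, which gives the first assertion.

The second follows from the usual straightening for $q$-Yangians. Take two generators $t^{(a)}_{ij}$ and $t^{(b)}_{kl}$, labelled so that either $a>b$, or $a=b$ and $i-j\geq k-l$. The coefficient of $z^{a+1}w^b$ in (U3) equates \eqref{entry}, for $Y=t^{(a)}$ and $Z=t^{(b)}$, with a combination of products of an entry of $t^{(a+1)}$ and an entry of $t^{(b-1)}$. Call $an+i-j$ the height of $t^{(a)}_{ij}$. In each of the last two terms of \eqref{entry}, when it is present, the entry of $Y$ is higher than both given generators, and the sum of the two heights is unchanged.

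So two adjacent factors of a monomial can be interchanged, up to a power of $v$, modulo $\U_0$-multiples of monomials of no greater degree. Each of these monomials is shorter, or has a larger sum of squared superscripts, or has the same superscripts and a larger sum of squared heights. Both sums are bounded for a given length, so induction proves the second assertion.

Finally, choose an order in which the $t^{(a)}_{ij}$ with $a\leq s_i$ come last. For such a generator, the polynomial $x^{s_i-a}\chi/\varphi_{s_i}$ is monic of degree $\ell-a$. Hence $t^{(a)}_{ij}\in J_\bs+\U_{\leq\ell-a-1}$ by \eqref{G}. Induction on $m$ gives the third assertion.
\end{proof}

\section{Ariki--Koike algebras and their tensor modules}
The Ariki--Koike algebra $\sH=\sH_\chi(r)$ is generated by $T_1,\dots,T_{r-1}$ and $X$. The $T_k$ satisfy the braid relations and $T_k^2=\xi T_k+1$, and they generate the Hecke algebra $\sH(\fS_r)$. The other relations are $\chi(X)=0$ and
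\begin{equation}\label{typeB}
XT_k=T_kX\quad(k\leq r-2),\qquad XT_{r-1}XT_{r-1}=T_{r-1}XT_{r-1}X.
\end{equation}
Put $X_r=X$ and $X_k=T_kX_{k+1}T_k$. These elements commute with one another, and $T_k$ commutes with $X_k+X_{k+1}$, with $X_kX_{k+1}$ and with the other $X_l$. By \cite{AK}, the elements $X_1^{a_1}\cdots X_r^{a_r}T_w$ with $0\leq a_k<\ell$ and $w\in\fS_r$ form a basis. This statement, and everything else in this section, holds over $\sR$ as well as over $\kk$. For $\la\in\Lambda(n,r)$ put
\[
x_\la=\sum_{w\in\fS_\la}v^{l(w)}T_w,\qquad\om_\la=\om_1^{\ot\la_1}\ot\dots\ot\om_n^{\ot\la_n}.
\]

Let $\Om\supseteq V$ have basis $\om_1,\dots,\om_N$. We call the indices \emph{letters} and the basis tensors of $\Om^{\ot r}$ \emph{words}. Let $T$ be the operator on $\Om\ot\Om$ given by the formula \eqref{R}. It makes $\Om^{\ot r}$ a left $\sH(\fS_r)$-module, in which a word generates all its rearrangements. If $\Om_{>p}$ is the span of the $\om_q$ with $q>p$, then
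\begin{equation}\label{flag}
T(\Om\ot\Om_{>p})=\Om_{>p}\ot\Om .
\end{equation}

The \emph{degree} of a letter $p$ is $\lfloor(p-1)/n\rfloor$, and the degree of a word is the sum of the degrees of its letters. The letters of a given degree form a \emph{block}, except that in case (Q) the two highest degrees are merged into one block. Each letter $p\leq N-n$ has a \emph{successor}
\[
p^+=\begin{cases}p+n,&\text{if $p$ is not in the last block};\\ 2(N-n)+1-p,&\text{if $p$ is in the merged block.}\end{cases}
\]
Define $K,\sigma\in\End(\Om)$ as follows. On the $b$th block $K$ is the scalar $u_b$, except that on the merged block $K\om_p=\om_{p^+}$ and $K\om_{p^+}=\beta\om_p+\alpha\om_{p^+}$. The operator $\sigma$ kills the last block, and $\sigma\om_p=\om_{p+n}$ otherwise.

Let $\epsilon$ be the projection of $\Om\ot\Om$ onto the span of the $\om_p\ot\om_q$ with $p$ in a later block than $q$. Then $S=T-\xi\epsilon$ acts as $T$ on two letters of the same block, and as the flip otherwise. With subscripts indicating tensor positions, define operators on $\Om^{\ot r}$ by
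\[
C=T_1\cdots T_{r-1},\qquad P=S_1\cdots S_{r-1}K_r,\qquad\Sigma(y\ot\om_p)=\sigma\om_p\ot y .
\]
In case (L), $C^{-1}P$ is the operator of \cite{SS}. For a word $y$ ending in a given block, expanding $T_k=S_k+\xi\epsilon_k$ shows that
\begin{equation}\label{blockdiag}
Cy=S_1\cdots S_{r-1}y+(\text{words beginning in a later block}),
\end{equation}
where the first term consists of words beginning in the given block.

For a shape $\bs$, call $p_i=i+ns_i$ $(1\leq i\leq n)$ the \emph{initial} letters. Let $I_\bs$ consist of the initial letters and their iterated successors, and let $\Om_\bs$ be the span of the $\om_p$ with $p\in I_\bs$. Thus $\Om_{\mathbf0}=\Om$. Put $\Phi_s=\Om^{\ot r-1}\ot\Om_{>ns}$.

\begin{theo}\label{tensor}
The operator $X=C^{-1}(P+\Sigma)$ makes $\Om^{\ot r}$ an $\sH$-module, with the following properties.
\begin{itemize}
\item[(1)] On words ending in the last block, $X=K_r$. For each linear factor $x-u_s$ in the factorisation of $\chi$, we have $(X-u_s)\Phi_{s-1}\subseteq\Phi_s$.
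\item[(2)] The subspace $\Om_\bs^{\ot r}$ is the submodule generated by the words in the initial letters.
\item[(3)] The assignment $x_\mu\mapsto\om_\mu$ defines an isomorphism $\bigoplus_{\mu\in\Lambda(n,r)}\sH x_\mu\cong\Om^{\ot r}$.
\end{itemize}
\end{theo}
\begin{proof}
Put $\pi=CX$. We claim that \eqref{typeB} is equivalent to
\begin{equation}\label{pi}
\pi T_k=T_{k+1}\pi\quad(k\leq r-2),\qquad\pi^2T_{r-1}=T_1\pi^2 .
\end{equation}
For the first relations this follows from $CT_k=T_{k+1}C$. Given them, we have $\pi^2=C^2T_{r-1}^{-1}XT_{r-1}X$, and the claim follows from $C^2T_{r-1}=T_1C^2$. Only the braid relations and the invertibility of the $T_k$ were used here.

The $S_k$ are invertible and satisfy the braid relations. They also satisfy \eqref{typeB} with $K_r$ in place of $X$. Indeed, on two letters from different blocks both sides of the second relation equal $K\ot K$, and on a block where $K$ is a scalar the relation is trivial. On the merged block, $T$ and $1\ot K$ give the standard action of the two-parameter Hecke algebra of type $B_2$ on a sum of permutation modules; see \cite{BWW}. Hence $P$ satisfies \eqref{pi} with $S$ in place of $T$. Since $P$ rotates the sequence of blocks of a word, it also satisfies \eqref{pi} with $\epsilon$ in place of $T$. So $P$ satisfies \eqref{pi} itself. So does $\Sigma$, because $\sigma\ot\sigma$ commutes with $T$.

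To prove \eqref{pi} for $P+\Sigma$, it remains to show that $Z=P\Sigma+\Sigma P$ satisfies $T_1Z=ZT_{r-1}$. Let $\Gamma=\Sigma S_1\cdots S_{r-2}K_{r-1}$. Then $P\Sigma=S_1\Gamma$. Also $\Sigma P=\Gamma S_{r-1}$: both sides kill a word whose last two letters lie in the last block, and $S_{r-1}K_r=K_{r-1}S_{r-1}$ on all other words. If a word ends in the blocks $(b,b')$, then its image under $\Gamma$ begins in the blocks $(b'+1,b)$. Therefore $\epsilon_1\Gamma=\Gamma(1-\epsilon_{r-1})$, and
\[
Z=T_1\Gamma+\Gamma T_{r-1}-\xi\Gamma,\qquad T_1Z=\Gamma+T_1\Gamma T_{r-1}=ZT_{r-1}.
\]
This proves \eqref{typeB}.

By \eqref{blockdiag}, we have $P+\Sigma=CK_r$ on words ending in the last block. Again by \eqref{blockdiag}, the operator $P+\Sigma-u_sC$ maps $\Phi_{s-1}$ into $\Om_{>ns}\ot\Om^{\ot r-1}$, which is $C\Phi_s$ by \eqref{flag}. This proves (1), and (1) implies $\chi(X)=0$.

The subspace in (2) is stable under $T_k$, $P$ and $\Sigma$. To see that it is generated as stated, we use induction on the degree of a word. A word with a non-initial letter is a rearrangement of some $y\ot\om_{p^+}$ with $p\in I_\bs$. If $p$ lies in the merged block, then $y\ot\om_{p^+}=X(y\ot\om_p)$. Otherwise $\om_{p^+}\ot y=(CX-P)(y\ot\om_p)$, and $P(y\ot\om_p)$ is a combination of rearrangements of $y\ot\om_p$. This proves (2). The map in (3) is onto by (2), and both modules are free of rank $N^r$, so it is bijective.
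\end{proof}

The operator $X$ raises the degree by at most one. Its homogeneous part $X^+$ of degree one is
\begin{equation}\label{Xplus}
X^+(y\ot\om_p)=\begin{cases}C^{-1}(\om_{p^+}\ot y),&\text{if $p$ is not in the last block};\\ y\ot\om_{p^+},&\text{if $p\leq N-n$ is in the merged block};\\0,&\text{if }p>N-n.\end{cases}
\end{equation}
Since $T^{-1}(\om_p\ot\om_q)=v^{-\delta_{pq}}\om_q\ot\om_p-\xi\,\delta_{q>p}\,\om_p\ot\om_q$, it follows that, for a word $y$ and $p\leq N-n$,
\begin{equation}\label{lead}
X^+(y\ot\om_p)=v^{-k}\,y\ot\om_{p^+}+(\text{rearrangements ending in a letter}>p^+).
\end{equation}
Here $k$ is the multiplicity of $p^+$ in $y$ in the first case of \eqref{Xplus}, and $k=0$ in the second.

\section{The slim cyclotomic $q$-Schur algebra}
Following \cite{DDY}, put
\[
\sT=\bigoplus_{\la\in\Lambda(n,r)}x_\la\sH,\qquad\sS_\chi(n,r)=\End_\sH(\sT).
\]
Evaluation at $x_\mu$ identifies $\Hom_\sH(x_\mu\sH,x_\la\sH)$ with $x_\la\sH\cap\sH x_\mu$. Moreover, $x_\la\sH$ consists of the elements on which the generators $T_k$ of $\sH(\fS_\la)$ act from the left by $v$; see \cite[\S2]{DDY}. Call such vectors \emph{$\la$-symmetric}. By Theorem \ref{tensor}(3), the algebra $\sS_\chi(n,r)$ is the direct sum over $\la$ of the spaces of $\la$-symmetric vectors in $\Om^{\ot r}$.

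For $\bb\in\N^N$ let
\[
\om(\bb)=\sum v^{-\#\{k<l\,\mid\,q_k<q_l\}}\,\om_{q_1}\ot\om_{q_2}\ot\cdots,
\]
the sum being over the words in which each letter $p$ occurs $b_p$ times. With $b_{<p}=\sum_{l<p}b_l$ and $b_{>p}=\sum_{l>p}b_l$, we have, for $\bb\neq0$,
\begin{equation}\label{expand}
\om(\bb)=\sum_pv^{-b_{<p}}\om(\bb-\be_p)\ot\om_p=\sum_pv^{-b_{>p}}\om_p\ot\om(\bb-\be_p).
\end{equation}
Here and below, a symbol whose argument has a negative entry is zero.

Let $A$ be an $n\times N$ matrix over $\N$ with rows $A_1,\dots,A_n$ and row sums $\la\in\Lambda(n,r)$. Put $\om(A)=\om(A_1)\ot\dots\ot\om(A_n)$. By \eqref{R}, these vectors form a basis of the $\la$-symmetric vectors, over $\sR$ as well as over $\kk$. The corresponding elements $[A]$ form the \emph{standard basis} of $\sS_\chi(n,r)$.

For a left $\sH$-module $M$, put $\sF(M)=V^{\ot r}\ot_{\sH(\fS_r)}M$. This is the quotient of $V^{\ot r}\ot M$ by the images of the operators $R_k-T_k$, where $R_k$ acts on $V^{\ot r}$ and $T_k$ on $M$. We identify $\sF(\sH)$ with $\sT$ by $\om_\la\ot1\mapsto v^{-l(w_\la)}x_\la$, where $w_\la$ is the longest element of $\fS_\la$. Then $\sF(M)=\sT\ot_\sH M$ is an $\sS_\chi(n,r)$-module.

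Under concatenation, $\sO=\bigoplus_r\sF(\Om^{\ot r})$ is a $\Ugl$-module algebra. It is the algebra of quantum $n\times N$ matrices, with generators $c_{ip}=\om_i\ot\om_p$ and relations
\begin{equation}\label{qm}
c_{jp}c_{ip}=v\,c_{ip}c_{jp}\quad(i<j),\qquad c_{ip}c_{jq}=v^{\delta_{ij}}c_{jq}c_{ip}+\xi\,\delta_{i>j}\,c_{iq}c_{jp}\quad(p>q).
\end{equation}

\begin{lemm}\label{regular}
The module $\sF(\Om^{\ot r})$ is the left regular module of $\sS_\chi(n,r)$. If $A$ has row sums $\la$, then
\[
[A]=\frac{\om_\la\ot\om(A)}{[\la]!}=\prod_{i,p}\frac{c_{ip}^{a_{ip}}}{[a_{ip}]!},
\]
where the product may be taken either row by row or column by column.
\end{lemm}
\begin{proof}
As $x_\mu$ is a nonzero multiple of an idempotent, $\sF(\Om^{\ot r})=\bigoplus_\mu\sT x_\mu=\sS_\chi(n,r)$. The element $\om_\la\ot\om(A)$ corresponds to $v^{-l(w_\la)}x_\la\om(A)=[\la]!\,\om(A)$. The product taken by rows then results from the $v$-multinomial theorem. It equals the product taken by columns, because $c_{ip}$ and $c_{jq}$ commute for $i<j$ and $p>q$.
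\end{proof}

Let $\sF'(M)=V^{\ot r-1}\ot_{\sH(\fS_{r-1})}M$; the element $X$ acts on this space. Appending $\om_j$ to the first factor gives a map $\iota_j:\sF'(M)\to\sF(M)$. For $M=\Om^{\ot r}$ we have $\sF'(M)\subseteq\sO\ot\Om$ and $\iota_j(y\ot\om_p)=yc_{jp}$.

\begin{lemm}\label{D}
The operator $D=\sum_{k=1}^rR_1^{-1}\cdots R_{k-1}^{-1}\,T_{r-1}\cdots T_k$ on $V^{\ot r}\ot M$ induces a $\Ugl$-linear map $D:\sF(M)\to V\ot\sF'(M)$.
\end{lemm}
\begin{proof}
The target is the quotient by the images of the $R_{j+1}-T_j$. Multiply $D$ on the right by $R_j-T_j$. A summand with $k<j$ acquires the left factor $R_j-T_{j-1}$, and one with $k>j+1$ acquires the left factor $R_{j+1}-T_j$. The two remaining summands cancel, since $(T_j+R_j^{-1})(R_j-T_j)=0$ by the quadratic relations. Linearity holds because the $R_k$ commute with $\Ugl$.
\end{proof}

Write $Dy=\sum_i\om_i\ot D_iy$.

\begin{theo}\label{hom}
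There is an algebra homomorphism $\phi_r:\U\to\sS_\chi(n,r)$ such that, on every $\sF(M)$, the elements $d_i,e_h,f_h$ act as $K_i,E_h,F_h$ on $V^{\ot r}$, and $g_{ij}(\psi)$ acts as $\iota_j\,\psi(X)\,D_i$.
\end{theo}
\begin{proof}
Regard an operator $Z$ on $V^{\ot r+1}\ot M$ as a matrix of operators on $V^{\ot r}\ot M$, by $Z(w\ot\om_j\ot y)=\sum_i\om_i\ot Z_{ij}(w\ot y)$. Expanding in $z^{-1}$, put
\[
L^\pm=R_1^{\pm1}\cdots R_r^{\pm1},\qquad\rho_k=\frac{X_k}{z-X_k},\qquad Q_k=R_k^{-1}-\xi\rho_k=\frac{zR_k^{-1}-X_kR_k}{z-X_k},
\]
and $L(z)=Q_1\cdots Q_r$. This is the $L$-operator of affine Schur--Weyl duality (cf.\ \cite{CP}). By \eqref{R}, the matrices $L^\pm$ are triangular, satisfy (U1), and give the stated action of $d_i,e_h,f_h$. The braid relation gives (U2) for $Y=L^+,L^-,L(z)$. The operator $R(a)=R-aR^{-1}$ satisfies $R_1(a)R_2(ab)R_1(b)=R_2(b)R_1(ab)R_2(a)$. As the $X_k$ commute, applying this with $a=w/z$ and $b=z/X_k$ for each $k$ gives (U3) for $L(z)$.

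Write $\equiv$ for equality after projection onto $V\ot\sF(M)$, so that $R_{k+1}^{\pm1}Z\equiv T_k^{\pm1}Z$ for any $Z$. Telescoping gives
\[
L(z)=L^--\xi\sum_{k=1}^rR_1^{-1}\cdots R_{k-1}^{-1}\,\rho_k\,Q_{k+1}\cdots Q_r .
\]
We also have
\begin{equation}\label{rho}
T_k^{-1}\rho_k-\xi\rho_k\rho_{k+1}=\rho_{k+1}T_k .
\end{equation}
To check this, multiply by $(z-X_k)(z-X_{k+1})$, which commutes with $T_k$, and use $T_k^{-1}X_k=X_{k+1}T_k$. In the $k$th summand, $R_{k+1}^{-1}$ commutes with everything on its left. So \eqref{rho} allows us to replace $\rho_kQ_{k+1}$ by $\rho_{k+1}T_k$, and $T_k$ commutes with $Q_{k+2},\dots,Q_r$. Repeating this step, we get
\[
L(z)\equiv L^--\xi\sum_{k=1}^rR_1^{-1}\cdots R_{k-1}^{-1}\,\rho_r\,T_{r-1}\cdots T_k .
\]
By Lemma \ref{D}, the entries of $L(z)$ therefore descend to $\sF(M)$, where $L_{ij}(z)=L^-_{ij}-\xi\iota_j\rho_rD_i$. The identity \eqref{rho} remains true if every $\rho_k$ is replaced by $-1$, and the same computation then gives $L^+_{ij}=L^-_{ij}+\xi\iota_jD_i$.

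Since $\chi(X)=0$, we have $\chi(z)\rho_r=X(\chi(z)-\chi(X))/(z-X)$. Hence $t(z)=\chi(z)L(z)$ satisfies \eqref{G} with $g_{ij}(\psi)=\iota_j\psi(X)D_i$. In particular it is a polynomial of degree $\ell$ with leading coefficient $L^-$ and constant term $\chi(0)L^+$. So $\U$ acts on $\sF(M)$, naturally in $M$. Taking $M=\sH$ gives $\phi_r$.
\end{proof}

\section{Short multiplication formulas in $\sS_\chi(n,r)$}
We compute the factors of $\iota_j\psi(X)D_i$ on the standard basis.

\begin{lemm}\label{Di}
Suppose that the rows of $A$ below the $i$th have nonzero entries only in columns $>q$. Then
\[
D_i[A]\equiv\sum_{p\leq q}v^{-\sum_{l<p}a_{il}}\,[A-E_{ip}]\ot\om_p\pmod{\sO\ot\Om_{>q}}.
\]
\end{lemm}
\begin{proof}
Apply the $k$th summand of $D$ to $\om_\la\ot\om(A)$. The positions are divided into segments of lengths $\la_1,\dots,\la_n$. If $k$ precedes the $i$th segment, then the first letter on the $V$ side is less than $i$. If $k$ follows it, then the last letter on the $\Om$ side exceeds $q$. Neither case contributes.

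Now let $k$ be followed by exactly $a$ positions of the $i$th segment and lie in that segment. The $R$'s produce $v^{a+1-\la_i}\om_i\ot\om_{\la-\be_i}$, plus words with a smaller first letter. The first $a$ of the $T$'s contribute $v^a$. The remaining ones carry the last letter of the segment to the end, and they act as flips if this letter is at most $q$. Since $\sum_{a=0}^{\la_i-1}v^{2a+1-\la_i}=[\la_i]$, the formula follows from \eqref{expand} and Lemma \ref{regular}.
\end{proof}

Define $v$-difference operators on $\sO$ by
\begin{equation}\label{ops}
\sx_{ip}[A]=[a_{ip}+1]\,[A+E_{ip}],\qquad\partial_{ip}[A]=[A-E_{ip}],\qquad\sk_{ip}[A]=v^{a_{ip}}[A].
\end{equation}
For $1\leq i\leq n$, let $\mathsf C_i$ be the lower triangular $N\times N$ matrix with entries
\[
(\mathsf C_i)_{pp}=\sk_{ip},\qquad(\mathsf C_i)_{qp}=\xi\,\sk_{i,p+1}\cdots\sk_{iq}\,\sx_{ip}\partial_{iq}\quad(q>p).
\]
A telescoping sum based on $\xi\,\sx_{ip}\partial_{ip}=\sk_{ip}-\sk_{ip}^{-1}$ shows that
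\[
(\mathsf C_i^{-1})_{pp}=\sk_{ip}^{-1},\qquad(\mathsf C_i^{-1})_{qp}=-\xi\,\sx_{ip}\partial_{iq}\,\sk_{ip}^{-1}\cdots\sk_{i,q-1}^{-1}\quad(q>p).
\]
Let $\mathsf C=\mathsf C_1\cdots\mathsf C_n$. Let $\mathsf C^\circ$ be its block diagonal part, in which the entries with $p,q$ in different blocks are replaced by zero. Viewing $K$ and $\sigma$ as scalar matrices, put
\begin{equation}\label{Xmat}
\mathsf X=\mathsf C_n^{-1}\cdots\mathsf C_1^{-1}\,(\mathsf C^\circ K+\sigma).
\end{equation}

\begin{lemm}\label{Xact}
For $y\in\sO$ we have $X(y\ot\om_p)=\sum_q\mathsf X_{qp}y\ot\om_q$.
\end{lemm}
\begin{proof}
Let the operators \eqref{ops} act on the $\om(A)$ as they do on the $[A]$. By \eqref{blockdiag} and the definition of $X$, it suffices to show that $C(\om(A)\ot\om_p)=\sum_q\om_q\ot\mathsf C_{qp}\om(A)$. Since $C$ carries the last letter through the rows one at a time, we may assume that there is a single row $\bb$, with sum $r-1$.

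Put $Z_j=\sum_{k=j}^rv^{r-k}T_k\cdots T_{r-1}$, so that $v^{r-1}C=Z_1-Z_2$. As $Z_1x_{(r-1,1)}=x_{(r)}$, the vector $Z_1(\om(\bb)\ot\om_p)$ is a multiple of $\om(\bb+\be_p)$. Tensoring with $\om_1^{\ot r}$ and using Lemma \ref{regular} determines the multiple:
\[
Z_1(\om(\bb)\ot\om_p)=v^{r-1+b_{>p}}[b_p+1]\,\om(\bb+\be_p).
\]
The same formula computes $Z_2$ on the last $r-1$ factors. By the second expansion in \eqref{expand}, the coefficient of $\om_q\ot\om(\bb+\be_p-\be_q)$ in $C(\om(\bb)\ot\om_p)$ is therefore
\[
v^{b_{>p}-b_{>q}}\big(v^{-\delta_{p>q}}[b_p+1]-v^{-1-\delta_{q>p}}[b_p+1-\delta_{pq}]\big).
\]
This is $0$ for $q<p$, it is $v^{b_p}$ for $q=p$, and it is $\xi v^{b_{p+1}+\dots+b_q-1}[b_p+1]$ for $q>p$, as required.
\end{proof}

\begin{theo}\label{short}
For every $r$, the generators of $\U$ act on the standard basis of $\sS_\chi(n,r)$, by left multiplication through $\phi_r$, as the following operators:
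\begin{itemize}
\item[(1)] $d_i=\prod_p\sk_{ip}$;
\item[(2)] $e_h=\displaystyle\sum_{p=1}^N\sx_{hp}\,\partial_{h+1,p}\prod_{l>p}\sk_{hl}\sk_{h+1,l}^{-1}$;
\item[(3)] $f_h=\displaystyle\sum_{p=1}^N\sx_{h+1,p}\,\partial_{hp}\prod_{l<p}\sk_{hl}^{-1}\sk_{h+1,l}$;
\item[(4)] $g_a=\displaystyle\sum_{p,q=1}^N\Big(\prod_{l>q}\sk_{nl}\Big)\,\sx_{nq}\,(\mathsf X^a)_{qp}\,\partial_{np}\,\Big(\prod_{l<p}\sk_{nl}^{-1}\Big)$.
\end{itemize}
\end{theo}
\begin{proof}
By \eqref{qm}, the elements $E_h$ and $F_h$ act on monomials in the single column $p$ as $\sx_{hp}\partial_{h+1,p}$ and $\sx_{h+1,p}\partial_{hp}$. Writing $[A]$ column by column and applying the comultiplication gives (1)--(3). For (4), write $g_a=\iota_nX^aD_n$. Now use Lemma \ref{Di} with $i=n$ and $q=N$, Lemma \ref{Xact}, and the identity $[A]c_{nq}=v^{\sum_{l>q}a_{nl}}[a_{nq}+1][A+E_{nq}]$.
\end{proof}

\begin{remark}\label{two}
In case (Q) with $\ell=2$ there is only one block, so $\mathsf X=K$. Take $\alpha=\xi$ and $\beta=1$, and put $\bar p=2n+1-p$. The diagonal terms in (4) telescope, and we get
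\[
\begin{aligned}
g_1[A]={}&\sum_{p=1}^{2n}v^{\sum_{l>\bar p}a_{nl}-\sum_{l<p}a_{nl}-\delta_{p>n}}\,[a_{n\bar p}+1]\,[A-E_{np}+E_{n\bar p}]\\
&+v^{-\sum_{l\leq n}a_{nl}}\big(v^{\sum_{l>n}a_{nl}}-v^{-\sum_{l>n}a_{nl}}\big)[A].
\end{aligned}
\]
Together with (2) and (3), this is \cite[Lem.~4.3]{DW2}, written for the upper half of a centrally symmetric $2n\times2n$ matrix.
\end{remark}

\section{Long multiplication formulas}
Let $\widehat\sO=\prod_{r\geq0}\sS_\chi(n,r)$, which is also the completion of the graded algebra $\sO$. The algebra $\U$ acts on it through $\phi=(\phi_r)_{r\geq0}$. Fix a shape $\bs$. For an $n\times N$ matrix $A$ over $\N$ with $a_{i,p_i}=0$ for all $i$, and for $\bj\in\Z^n$, define
\begin{equation}\label{Aj}
A(\bj)=\sum_{\la\in\N^n}v^{\la_1j_1+\dots+\la_nj_n}\,[A+\la_1E_{1,p_1}+\dots+\la_nE_{n,p_n}]\in\widehat\sO .
\end{equation}
These elements are linearly independent, since $v$ is not a root of unity. Let $\Xi_\bs$ be the set of those $A$ whose nonzero columns lie in $I_\bs$, and let $\fM=\fM^\bs$ be the span of the $A(\bj)$ with $A\in\Xi_\bs$. Put $\bfm=O(\mathbf0)$, where $O$ is the zero matrix. For $\bs=\mathbf0$, the element $\bfm$ is the identity of $\prod_r\sS_\chi(n,r)$.

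\begin{theo}\label{long}
The elements $d_iA(\bj)$, $e_hA(\bj)$, $f_hA(\bj)$ and $g_aA(\bj)$ are given by the formulas {\rm(1)--(4)} of Theorem \ref{short}, in which the difference operators act as follows. For $p\neq p_i$,
\[
\sx_{ip}A(\bj)=[a_{ip}+1](A+E_{ip})(\bj),\quad\partial_{ip}A(\bj)=(A-E_{ip})(\bj),\quad\sk_{ip}A(\bj)=v^{a_{ip}}A(\bj).
\]
For $p=p_i$,
\[
\sx_{ip}A(\bj)=v^{-j_i}\,\frac{A(\bj+\be_i)-A(\bj-\be_i)}{v-v^{-1}},\quad\partial_{ip}A(\bj)=v^{j_i}A(\bj),\quad\sk_{ip}A(\bj)=A(\bj+\be_i).
\]
In particular, $\fM$ is a $\U$-submodule of $\widehat\sO$.
\end{theo}
\begin{proof}
The formulas of Theorem \ref{short} do not depend on $r$. The displayed rules follow by applying \eqref{ops} to \eqref{Aj} and shifting $\la_i$. By Lemma \ref{gen}, the span of all the elements \eqref{Aj} is stable under $\U$. The condition on the columns is preserved because $\Om_\bs^{\ot r}$ is an $\sH$-submodule.
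\end{proof}

\section{A triangular relation}
In this section, products of elements of $\widehat\sO$ are taken in the quantum matrix algebra.

The \emph{type} of a word in the letters $I_\bs$ is the vector $\tau=(\tau_p)_{p\in I_\bs}$, where $\tau_p$ is the number of letters of the word which lie among $p^+,p^{++},\dots$. Replacing a letter $p$ by $p^+$ adds $\be_p$ to the type. Knowing the type is the same as knowing the multiplicities of the non-initial letters. The type of a matrix is that of a word whose multiplicities are the column sums. Thus $\fM=\bigoplus_\tau\fM_\tau$, and each $\fM_\tau$ is a $\U_0$-module.

Put $|\tau|=\sum_p\tau_p$ and $\fM_{\leq m}=\bigoplus_{|\tau|\leq m}\fM_\tau$. Write $\theta\prec\tau$ if $|\theta|<|\tau|$, or if $|\theta|=|\tau|$ and $\theta_p<\tau_p$ at the least $p$ where they differ. This is a well-ordering. Let $\sC_q$ be the span of $c_{1q},\dots,c_{nq}$.

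We use two known facts. The first is the theorem of BLM: the algebra $\Ugl$ embeds into the direct product of the ordinary $q$-Schur algebras, and the elements $A(\bj)$ form a basis of its image; see \cite[\S5]{BLM} and \cite[Ch.~14]{DDPW}. After relabelling the column $p_i$ as $i$, this says that
\begin{equation}\label{BLM}
\fM_0\text{ is a free $\Ugl$-module with basis }\bfm .
\end{equation}
In particular $\U_0\cong\Ugl$. The second is the tensor identity for Hopf algebras. For $\U_0$-modules $Y'=\U_0y$ and $Y''$, we have $Y'\ot Y''=\U_0(y\ot Y'')$, and $\U_0\ot Y''$ is free of rank $\dim Y''$.

\begin{lemm}\label{free}
{\rm(1)} If the type $\tau$ arises from $\tau'$ by adjoining a non-initial letter $q$, then $\fM_\tau=\fM_{\tau'}\sC_q=\sC_q\fM_{\tau'}$.

{\rm(2)} The $\U_0$-module $\fM_{\leq m}$ is free of rank $\nu_m$.
\end{lemm}
\begin{proof}
By Lemma \ref{regular}, each $A(\bj)$ factors column by column. So $\fM_\tau$ is the ordered product of subspaces $Y_p$, $p\in I_\bs$. Here $Y_p$ is a power of $\sC_p$ if $p$ is not initial. The space $Y_{p_i}$ is spanned by the series $\sum_kv^{kj}[A+kE_{i,p_i}]$, with $j\in\Z$ and $A\in\Xi_\bs$ supported in the column $p_i$. The rules of Theorem \ref{long} show that each $Y_p$ is a $\U_0$-module.

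Let $Y\subseteq\widehat\sO$ be a $\U_0$-module supported in the columns $>q$, or in the columns $<q$. Moving the letter $q$ across the letters of $y\in Y$, and transferring the operators $T_k^{\pm1}$ to the $V$ side, gives
\[
yc_{jq}=\sum_ic_{iq}\,(L^\pm_{ij}y),
\]
with the sign $+$ in the first case and $-$ in the second. The matrices $L^\pm$ are invertible over $\U_0$, so $Y\sC_q=\sC_qY$. This proves (1).

Let $\sO_\tau$ be the span of the $[A]$ of type $\tau$ whose initial columns vanish. By (1), the multiplication $\fM_0\ot\sO_\tau\to\fM_\tau$ is onto. It is also injective. Indeed, let $\sO^0_r$ be the span of the monomials of length $r$ in the initial columns. By the commutation rule just proved, $\sO^0_r\ot\sO_\tau$ maps onto the span of the $[A]$ of type $\tau$ whose initial columns have sum $r$, and the two spaces have the same dimension.

By \eqref{BLM} and the tensor identity, $\fM_\tau$ is free of rank $\dim\sO_\tau$. If $q$ is the $b$th successor of $p_i$, where $1\leq b<\ell-s_i$, match $c_{jq}$ with $t^{(\ell-b)}_{ij}$. This gives $\sum_{|\tau|\leq m}\dim\sO_\tau=\nu_m$.
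\end{proof}

Let $\tau\neq0$ be a type, and let $p$ be the least letter with $\tau_p>0$. Then $p=p_i$ is initial, and all non-initial letters occurring in type $\tau$ exceed $p$. One of them, say $q$, is the $a$th successor of $p$ for some $a\geq1$. Let $\tau'$ be the type obtained by removing one letter $q$, so that $|\tau'|=|\tau|-a$.

\begin{theo}\label{TR}
With this notation,
\[
\fM_\tau\subseteq\sum_{k,j}g_{kj}(x^a)\,\fM_{\tau'}+\sum_{\theta\prec\tau}\fM_\theta .
\]
\end{theo}
\begin{proof}
Write $\fM_{\tau'}=Y'Y''$, where $Y'=Y_{p_1}\cdots Y_{p_i}$ and $Y''$ is supported in the columns $>p$. Deleting all $[A]$ with a nonzero entry in a column $>p$ is a $\U_0$-linear projection. It sends $\fM_0$ onto $Y'$ and $\bfm$ to
\[
\bfm'=\sum_{\la\in\N^i}[\la_1E_{1,p_1}+\dots+\la_iE_{i,p_i}].
\]
So $Y'=\U_0\bfm'$ by \eqref{BLM}, and $\fM_{\tau'}=\U_0(\bfm'Y'')$ by the tensor identity.

For $y\in\bfm'Y''$, Lemma \ref{Di} gives $D_iy\equiv y\ot\om_p$ modulo $\widehat\sO\ot\Om_{>p}$. The space $Z=\sum_kD_k\fM_{\tau'}$ is stable under $\U_0$ acting on the first factor, since by Lemma \ref{D} it is the image of a module map from $V^*\ot\fM_{\tau'}$. Hence, for \emph{every} $y\in\fM_{\tau'}$, there is $\tilde y\in Z$ with
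\[
\tilde y\equiv y\ot\om_p\pmod{\widehat\sO\ot\Om_{>p}}.
\]
All words occurring in $\tilde y$ have type $\tau'$.

Consider $X^a\tilde y$. The words in $(X^a-(X^+)^a)\tilde y$ have types $\theta$ with $|\theta|<|\tau|$. By \eqref{lead}, each word in $(X^+)^a\tilde y$ arises by replacing letters $q_1,\dots,q_a$ in turn by their successors, where $q_1\geq p$ and $q_{k+1}\geq q_k^+$. Its type is $\tau'+\be_{q_1}+\dots+\be_{q_a}$. This equals $\tau$ if all these inequalities are equalities. Otherwise the first strict inequality shows that it is $\prec\tau$. Therefore
\[
X^a\tilde y=\gamma\,X^+(y\ot\om_{q'})+(\text{terms of type}\prec\tau),
\]
where $q'$ is the letter with successor $q$. By \eqref{lead}, the scalar $\gamma$ is a power of $v$ determined by the multiplicities of the non-initial letters in $\tau'$.

The element $\iota_jX^a\tilde y$ lies in $\sum_kg_{kj}(x^a)\fM_{\tau'}$. So it lies in $\fM$ by Theorem \ref{long}, and its component of each type $\theta$ lies in $\fM_\theta$. By \eqref{Xplus}, its component of type $\tau$ is
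\[
\gamma\,yc_{jq}\qquad\text{or}\qquad\gamma\sum_kc_{kq}(L^-_{kj}y),
\]
according as $q'$ does or does not lie in the merged block. In the second case we have transferred $C^{-1}$ to the $V$ side. As $y$ and $j$ vary, these elements span $\fM_{\tau'}\sC_q$ or $\sC_q\fM_{\tau'}$. Either space is $\fM_\tau$ by Lemma \ref{free}(1).
\end{proof}

\section{A BLM type construction for $\U_\chi(n)$}
Call a matrix $A$ a \emph{staircase} matrix if $a_{ip}=0$ whenever $p\leq ns_i$. For such an $A$, Lemma \ref{Di} gives $D_i[A]\in\sO\ot\Om_{>ns_i}$. This space is killed by $(\chi/\varphi_{s_i})(X)$, by Theorem \ref{tensor}(1). Hence
\begin{equation}\label{kill}
J_\bs[A]=0\quad\text{for every staircase matrix }A.
\end{equation}
In particular $J_\bs\bfm=0$.

\begin{prop}\label{cyclic}
For every shape $\bs$, the map $u\mapsto u\bfm$ induces an isomorphism $\U/J_\bs\cong\fM^\bs$.
\end{prop}
\begin{proof}
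Since $X$ raises $|\tau|$ by at most one, we have $\U_{\leq m}\bfm\subseteq\fM_{\leq m}$. Conversely, \eqref{BLM}, Theorem \ref{TR} and induction along $\prec$ give $\fM_\tau\subseteq\U_{\leq|\tau|}\bfm$. By Lemmas \ref{span} and \ref{free}(2), we therefore have surjections of $\U_0$-modules
\[
\U_0^{\nu_m}\longrightarrow(\U_{\leq m}+J_\bs)/J_\bs\longrightarrow\fM_{\leq m}\cong\U_0^{\nu_m}.
\]
The ring $\U_0\cong\Ugl$ is noetherian, so the composite is injective. Hence both maps are bijective, for every $m$.
\end{proof}

The case $\bs=\mathbf0$ is our main theorem.

\begin{theo}\label{main}
For every level $\ell$ and all values of the parameters, the homomorphism
\[
\phi:\U_\chi(n)\longrightarrow\prod_{r\geq0}\sS_\chi(n,r)
\]
is injective, and its image has the basis
\[
\mathcal B=\{A(\bj)\mid A\in\operatorname{Mat}_{n\times\ell n}(\N),\ a_{11}=\dots=a_{nn}=0,\ \bj\in\Z^n\}.
\]
The algebra is generated by $d_i^{\pm1},e_h,f_h,g_1,\dots,g_{\ell-1}$, and the product of a generator with a basis element is given by Theorem \ref{long}. A second basis consists of the products $A(\bj)\,\mathfrak t$, where $A$ is supported in the first $n$ columns and $\mathfrak t$ is an ordered monomial in the $t^{(a)}_{ij}$ $(0<a<\ell)$, for any fixed order.
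\end{theo}
\begin{proof}
Here $J_\bs=0$ and $\bfm=1$, so the first assertion is Proposition \ref{cyclic}. The second follows from Lemma \ref{gen} and Theorem \ref{long}. The proof of Proposition \ref{cyclic} shows that the ordered monomials form a basis of $\U$ over $\U_0$. With \eqref{BLM}, this gives the last assertion.
\end{proof}

We now compare with \cite{DW2}. We use from there only the embedding \cite[Prop.~7.1]{DW2}. It states that $\U^\imath(n)$ embeds into the direct product of the $q$-Schur algebras of type $C$ by
\[
d_i\mapsto O(\be_i),\quad e_h\mapsto E^\theta_{h,h+1}(\mathbf0),\quad f_h\mapsto E^\theta_{h+1,h}(\mathbf0),\quad t\mapsto E^\theta_{n,n+1}(\mathbf0)+O(-\be_n).
\]
We identify a centrally symmetric $2n\times2n$ matrix with its upper half.

\begin{coro}\label{leveltwo}
Let $\kk=\Q(v)$ and $\chi=x^2-\xi x-1$, in case {\rm(Q)}. There is an isomorphism $\U^\imath(n)\cong\U_\chi(n)$ which matches the generators $d_i,e_h,f_h$ and sends $t$ to $g_1+d_n^{-1}=-\xi^{-1}t^{(1)}_{nn}$. Under it, the basis $\mathcal B$ and the multiplication formulas of Theorem \ref{long} become those of \cite[Thm.~7.3]{DW2}.
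\end{coro}
\begin{proof}
The elements $vT_1,\dots,vT_{r-1},vX$ are the generators of the Hecke algebra of type $C_r$ used in \cite{DW2}. So $\sS_\chi(n,r)$ is the $q$-Schur algebra of type $C$. Since $X=K_r$, the isomorphism of Theorem \ref{tensor}(3) sends the elements $T_wx_\mu$, with $w$ minimal in $w\fS_\mu$, to the words.

The double coset attached to $A$ corresponds to the words whose $i$th segment contains each letter $p$ exactly $a_{ip}$ times. In the normalised double coset sum of \cite[\S3]{DW2}, the coefficient of $T_wx_\mu$ is $v^{l(w)-l(w')}$, where $w'$ corresponds to the word which is weakly decreasing on every segment. That sum is therefore $\om(A)$. So the two standard bases agree, and hence so do the long elements.

Applying Theorem \ref{long} to the identity gives $\phi(d_i)=O(\be_i)$, $\phi(e_h)=E_{h,h+1}(\mathbf0)$, $\phi(f_h)=E_{h+1,h}(\mathbf0)$ and $\phi(g_1)=E_{n,n+1}(\mathbf0)$. By Lemma \ref{gen}, the two embeddings have the same image. Finally, $t^{(1)}_{nn}=-\xi(d_n^{-1}+g_1)$ by \eqref{G}.
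\end{proof}

\section{Cyclotomic $q$-Schur algebras and quantum hyperalgebras}
Until Theorem \ref{hyper}, we work in case (L) with an arbitrary shape $\bs$. For $\la\in\Lambda(n,r)$, put $s(k)=s_i$ if the position $k$ lies in the $i$th segment of $\la$. Define
\[
\varphi_\la=\prod_{k=1}^r\varphi_{s(k)}(X_k),\qquad m_\la=x_\la\varphi_\la=\varphi_\la x_\la,\qquad\sS^\bs_\chi(n,r)=\End_\sH\Big(\bigoplus_{\la\in\Lambda(n,r)}m_\la\sH\Big).
\]
After reversing the order of the positions and of the parameters, this is the cyclotomic $q$-Schur algebra of \cite{DJM}, with $q=v^2$. It belongs to the multicompositions whose $c$th component has $\#\{i\mid s_i=\ell-c\}$ parts, and these numbers are arbitrary.

By \cite[\S5]{DJM}, evaluation at $m_\mu$ identifies $\Hom_\sH(m_\mu\sH,m_\la\sH)$ with $m_\la\sH\cap\sH m_\mu$. In this way $\sS^\bs_\chi(n,r)$ becomes a subspace of $\sS_\chi(n,r)$, although its multiplication is different.

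\begin{lemm}\label{DJMbasis}
The elements $[A]$, for the staircase matrices $A$ with sum $r$ whose nonzero columns lie in $I_\bs$, form a basis of $\sS^\bs_\chi(n,r)$, over $\sR$ as well as over $\kk$. The identity element is the $r$th component of $\bfm$.
\end{lemm}
\begin{proof}
We first show that, over $\kk$,
\begin{equation}\label{image}
\varphi_\la\Om^{\ot r}=\Om_{>ns(1)}\ot\dots\ot\Om_{>ns(r)}.
\end{equation}
Fix $k$ and let $s=s(k)$. Then $\varphi_\la$ is a multiple of $\prod_{l\geq k}\varphi_s(X_l)$. The image of this product is stable under $T_k,\dots,T_{r-1}$, and it lies in $\Phi_s$ by Theorem \ref{tensor}(1). So it lies in $T_k\cdots T_{r-1}\Phi_s$. By \eqref{flag}, this is the span of the words whose $k$th letter exceeds $ns$, which proves one inclusion. For the other, consider the vectors $\varphi_\la X_1^{a_1}\cdots X_r^{a_r}w$, where $a_k<\ell-s(k)$ and $w$ is a word in $V^{\ot r}$. They are linearly independent, by Theorem \ref{tensor}(3) and the basis theorem of \cite{AK}. Comparing dimensions gives \eqref{image}.

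Next we show that
\begin{equation}\label{mla}
\varphi_\la\om_\la=\om_{p_1}^{\ot\la_1}\ot\dots\ot\om_{p_n}^{\ot\la_n}.
\end{equation}
By \eqref{image}, all words in $\varphi_\la\om_\la$ have degree at least $\sum_ks(k)$. Each $X_k$ raises the degree by at most one, so we may replace $X$ by $X^+$. In other words, we may assume that all $u_c$ vanish. Then $\varphi_\la=\prod_{b\geq1}(X_{k_b}\cdots X_r)$, where $k_b$ is the first position with $s(k_b)\geq b$, and
\[
X_k\cdots X_r=(T_k\cdots T_{r-1}X)^{r-k+1}=(T_{k-1}^{-1}\cdots T_1^{-1}\Sigma)^{r-k+1}.
\]
Apply the factors for $b=1,2,\dots$ in turn. At step $b$, each letter produced by $\Sigma$ has degree $b$ and exceeds the first $k_b-1$ letters, so the operators $T_l^{-1}$ act as flips. The step therefore adds $n$ to every letter in a position $\geq k_b$. This proves \eqref{mla}, and with it the last assertion of the lemma.

By \eqref{mla} and Theorem \ref{tensor}(2), we have $\bigoplus_\mu\sH m_\mu=\Om_\bs^{\ot r}$. By \eqref{image}, the space $\bigoplus_\mu(m_\la\sH\cap\sH x_\mu)=m_\la\Om^{\ot r}$ is spanned by the $\om(A)$ for the staircase matrices $A$ with row sums $\la$. Intersecting the two proves the lemma over $\kk$.

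The equality $\bigoplus_\mu\sH m_\mu=\Om_\bs^{\ot r}$ also holds over $\sR$. Hence $\sH_\sR m_\mu=\sH_\sR\cap\sH m_\mu$. The anti-involution fixing the generators of $\sH$ gives $m_\la\sH_\sR=\sH_\sR\cap m_\la\sH$. The lemma over $\sR$ follows.
\end{proof}

Define the subquotient algebra
\[
\U^\bs_\chi(n)=\{u\in\U\mid J_\bs u\subseteq J_\bs\}/J_\bs .
\]
For $\bs=\mathbf0$ it is $\U_\chi(n)$.

\begin{theo}\label{DJMmain}
Restricting the action of $\U$ on $\sT$ to $\bigoplus_\la m_\la\sH$ defines an injective algebra homomorphism
\[
\U^\bs_\chi(n)\longrightarrow\prod_{r\geq0}\sS^\bs_\chi(n,r).
\]
Its image has the basis $\{A(\bj)\mid A\in\Xi_\bs\text{ a staircase matrix},\ \bj\in\Z^n\}$.
\end{theo}
\begin{proof}
We claim that an element $y\in\sO$ is killed by $J_\bs$ only if it is a combination of staircase elements $[A]$. Suppose not. Let $i$ be the last row in which some matrix occurring in $y$ violates the staircase condition. By Lemma \ref{Di},
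\[
D_iy=y'+y'',\qquad0\neq y'\in\sO\ot\operatorname{span}\{\om_p\mid p\leq ns_i\},\qquad y''\in\sO\ot\Om_{>ns_i}.
\]
Grade $\sO\ot\Om$ by the degree of words, as in \S3, and let $y^{\rm top}$ be the component of $y'$ of highest degree. Let $p$ be the least last letter occurring in $y^{\rm top}$, and let $b<s_i$ be its degree.

The polynomial $\psi=x^{s_i-1-b}\chi/\varphi_{s_i}$ is monic of degree $\ell-1-b$. We have $\psi(X)y''=0$ and $g_{ij}(\psi)\in J_\bs$. By \eqref{lead},
\[
(X^+)^{\ell-1-b}\,y^{\rm top}=\sum_{q>N-n}y_q\ot\om_q,\qquad y_q\neq0\ \text{ for }q=p+(\ell-1-b)n.
\]
Taking the component of highest degree in $\iota_j\psi(X)y'=0$ gives $\sum_{q>N-n}y_qc_{jq}=0$ for all $j$. The last $n$ columns form a square quantum matrix, with quantum determinant $\det\neq0$. The quantum Laplace expansion \cite[Ch.~4]{PW} provides elements $c'_{q'j}$ with $\sum_jc_{jq}c'_{q'j}=\delta_{qq'}\det$. Hence $y_q\det=0$ for all $q$. This is impossible, because $\sO$ is a domain, and the claim is proved.

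By Proposition \ref{cyclic}, we have $J_\bs u\subseteq J_\bs$ if and only if $J_\bs$ kills $u\bfm$. By the claim and \eqref{kill}, the map $u\mapsto u\bfm$ is therefore a bijection from $\U^\bs_\chi(n)$ onto the span of the staircase elements $A(\bj)$ in $\fM^\bs$.

By Lemma \ref{DJMbasis}, the element $u\bfm$ lists the images $\phi_r(u)(m_\mu)$, and for $u$ as above these images lie in $\bigoplus_\la m_\la\sH$. So $u$ preserves this submodule, and its restriction is the element $u\bfm$ of $\prod_r\sS^\bs_\chi(n,r)$. Restriction is an algebra homomorphism, so the theorem follows.
\end{proof}

Finally we pass to integral forms. Here case (Q), with $\bs=\mathbf0$, is allowed again. Let $\sS^\bs_\sR(n,r)$ be the Schur algebra over $\sR$, and define the \emph{hyperalgebra}
\[
U^\bs_\sR=\U^\bs_\chi(n)\cap\prod_{r\geq0}\sS^\bs_\sR(n,r).
\]
In the situation of Corollary \ref{leveltwo}, with $\sR=\Z[v,v^{-1}]$, it contains the hyperalgebra of \cite[\S8]{DW2}. For $k\in\N$ and $\mathbf k\in\N^n$, put
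\[
b_k(x)=x^{-\lfloor k/2\rfloor}\prod_{a=0}^{k-1}\frac{x-v^a}{v^k-v^a},\qquad
A\{\mathbf k\}=\sum_{\la\in\N^n}\prod_{i=1}^nb_{k_i}(v^{\la_i})\,\Big[A+\sum_i\la_iE_{i,p_i}\Big].
\]

\begin{theo}\label{hyper}
The elements $A\{\mathbf k\}$, for staircase matrices $A\in\Xi_\bs$ and $\mathbf k\in\N^n$, form an $\sR$-basis of $U^\bs_\sR$ and a $\kk$-basis of $\U^\bs_\chi(n)$. For every $r$ and every commutative $\sR$-algebra $\sR'$, the homomorphism
\[
U^\bs_\sR\ot_\sR\sR'\longrightarrow\sS^\bs_\sR(n,r)\ot_\sR\sR'
\]
is surjective.
\end{theo}
\begin{proof}
For $m\in\N$, the value $b_k(v^m)$ is a power of $v$ times a Gaussian binomial coefficient. So it lies in $\Z[v,v^{-1}]$, vanishes for $m<k$, and is a unit for $m=k$. In particular $b_0,\dots,b_{2m}$ are linearly independent. They lie in the span of $x^{-m},\dots,x^m$, so the $b_k$ form a basis of $\kk[x,x^{-1}]$. By Theorems \ref{main} and \ref{DJMmain}, the $A\{\mathbf k\}$ form a $\kk$-basis of $\U^\bs_\chi(n)$.

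The coefficient of $[A+\sum_i\la_iE_{i,p_i}]$ in $A\{\mathbf k\}$ lies in $\sR$. It vanishes unless $\la_i\geq k_i$ for all $i$, and it is a unit for $\la=\mathbf k$. By induction on $\sum_ik_i$, a combination of the $A\{\mathbf k\}$ lies in $U^\bs_\sR$ exactly when its coefficients lie in $\sR$. If $r$ is the sum of all entries of $A$ and $\mathbf k$, then the $r$th component of $A\{\mathbf k\}$ is a unit multiple of $[A+\sum_ik_iE_{i,p_i}]$. Every standard basis element of $\sS^\bs_\sR(n,r)$ has this form, which proves surjectivity.
\end{proof}

\begin{remark}
Take $\sR=\Z[v^{\pm1},u_1,\dots,u_\ell]$ with independent parameters, and let $\sR'$ be any field with a nonzero element $v$ and arbitrary elements $u_1,\dots,u_\ell$. By the basis theorem of \cite[\S6]{DJM}, $\sS^\bs_\sR(n,r)\ot_\sR\sR'$ is the cyclotomic $q$-Schur algebra over $\sR'$. Its module categories, for all $r$, are therefore full subcategories of the module category of the single algebra $U^\bs_\sR\ot_\sR\sR'$. This includes roots of unity and positive characteristic.
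\end{remark}

\end{document}
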